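\documentclass[12pt,reqno]{article}
\usepackage[a4paper,width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,braket}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\HS}{H_{\mathbb{S}}}
\newcommand{\HD}{H_{\mathbb{D}}}

\begin{document}
\title{Local Topological Order from Reflection Positivity:\\
A Short Proof by Canonical Purification}
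\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhao proved that a reflection positive, frustration-free Hamiltonian on a sphere has a unique ground state exactly when the ground states on a hemisphere are locally indistinguishable.
We give a short, self-contained proof of their theorem.
By an inequality of Kennedy, Lieb and Shastry, which follows from one Schmidt decomposition, restricting a disk state to the hemisphere and purifying it canonically gives a state on the sphere with at most twice the energy.
This yields one implication, and a no-cloning argument yields the other.
The method also gives an error bound for states of low energy, and a short proof of the Liu--Zhao description of degenerate ground states.
\end{abstract}

\section{Introduction}
In a topologically ordered spin system, such as the toric code \cite{Kit03} or a string-net model \cite{LW05}, no measurement inside a disk can tell two ground states apart.
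This property is formalized as local topological quantum order (LTQO), and it underlies the stability of the spectral gap under local perturbations \cite{BHM10,MZ13}.
It can be hard to check directly, because the Hamiltonian of a disk typically has many ground states, which differ near the boundary.

Liu and Zhao \cite{LZ25} found that, in the presence of reflection positivity (RP), LTQO can be tested on a closed manifold.
Cut the sphere along its equator, $\mathbb{S}^n=\mathbb{D}^n_-\cup\mathbb{D}^n_+$.
Let $\HS$ be the full Hamiltonian, and let $\HD$ be the sum of those terms that meet $\mathbb{D}^n_+$.
The purpose of this paper is to give a simpler proof of their main theorem:

\begin{thmintro}[Theorem \ref{thm:main}; {\cite[Theorem 4.8]{LZ25}}]\label{intro:main}
For a reflection positive, frustration-free interaction on $\mathbb{S}^n$, the Hamiltonian $\HS$ has a one-dimensional ground state space if and only if all normalized ground states of $\HD$ have the same reduced density matrix on $\mathbb{D}^n_+$.
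\end{thmintro}

The framework of \cite{LZ25} has since been related to Haag duality \cite{NPW26} and applied to models with non-commuting terms \cite{LZ26}, but the original proof of Theorem \ref{intro:main} is the only one we know of.
That proof converts RP into complete positivity.
It then determines the Perron--Frobenius eigenspace of a symmetric completely positive map, using Kraus operators and multiplicative domains, and compares the symmetry algebra of $\HS$ with that of the terms crossing the equator.
Since $\HD$ is not reflection symmetric, these results are finally applied to a dilated Hamiltonian that contains $\HD$ as one of four blocks.

We need none of these steps.
Shift the ground state energies to zero.
Given a state $\varphi$ with reduced density matrix $\rho$ on $\mathbb{D}^n_+$, let $\psi_{\sqrt\rho}$ be the canonical purification of $\rho$, with $\mathbb{D}^n_-$ as the purifying system.
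We show that
\begin{equation}\label{eq:intro}
    \bra{\psi_{\sqrt\rho}}\HS\ket{\psi_{\sqrt\rho}}\leq 2\bra{\varphi}\HD\ket{\varphi}.
\end{equation}
Thus every ground state on the disk agrees on $\mathbb{D}^n_+$ with a ground state on the sphere, and uniqueness of the latter gives LTQO.
Conversely, if ground states on the sphere cannot be distinguished on one hemisphere, then by symmetry they cannot be distinguished on the other, and this leaves room for only one state.

The ingredients are classical.
Inequality \eqref{eq:intro} is an instance of the trace inequality of Kennedy, Lieb and Shastry \cite{KLS88}, which compares an asymmetric Hamiltonian with its two symmetric doubles.
The closest earlier use that we know is by Lieb and Schupp \cite{LS00}, who deduce from it that a ground state remains one when its coefficient matrix is replaced by the absolute value; see also Lieb's spin reflection positivity \cite{Lie89}.
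The link between RP states and canonical purifications is also used in \cite{Sop25}.
Our converse is the usual no-cloning argument for quantum codes, based on the Knill--Laflamme conditions \cite{KL97}.
Our contribution is the observation that these facts suffice for Theorem \ref{intro:main}.
We prove each of them in the form we need, assuming only linear algebra.

Since \eqref{eq:intro} holds for all states, it also gives approximate indistinguishability at low energy (Corollary \ref{cor:robust}).
Moreover, although our proof bypasses the structure theorem on which \cite{LZ25} relies, the same method recovers it quickly.
In the statement, $\phi_{\mathrm{PF}}$ is the projection of the canonical maximally entangled vector onto the ground state space, and $\widehat\Pi$ is the joint support of the ground states on $\cH_+$.

\begin{thmintro}[Theorem \ref{thm:structure}; {\cite[Theorem 3.18]{LZ25}}]\label{intro:structure}
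Each ground state of a reflection positive Hamiltonian $H$ on $\cH_-\otimes\cH_+$ has the form
\begin{equation*}
    (\Id\otimes W)\phi_{\mathrm{PF}}=(\Theta(W^\dagger)\otimes\Id)\phi_{\mathrm{PF}}
\end{equation*}
for exactly one operator $W$ such that $\Id\otimes W$ commutes with $H$ and $W=W\widehat\Pi$.
\end{thmintro}

The construction of boundary algebras in the second half of \cite{LZ25} is a separate topic, which we do not revisit.

The paper proceeds as follows.
Section \ref{sec:rp} fixes notation and proves the reflection inequality.
Section \ref{sec:ff} completes the proof of Theorem \ref{intro:main}.
Section \ref{sec:structure} proves Theorem \ref{intro:structure} and is not used elsewhere.

\section{Reflection positivity and the Schmidt decomposition}\label{sec:rp}
In this section, we compare the energy of a vector with the energies of its two reflection symmetric doubles.

Let $\cH_\pm$ be finite-dimensional Hilbert spaces, and let $\hth:\cH_+\to\cH_-$ be anti-unitary.
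For $A\in\cB(\cH_+)$, put $\Theta(A)=\hth A\hth^{-1}$.
Then $\Theta(\ket{\xi}\bra{\eta})=\ket{\hth\xi}\bra{\hth\eta}$ and $\Tr\Theta(A)=\overline{\Tr A}$.
We label vectors by their coefficient matrices: $X\mapsto\psi_X$ is the linear bijection from $\cB(\cH_+)$ to $\cH_-\otimes\cH_+$ that sends $\ket{\xi}\bra{\eta}$ to $\hth\eta\otimes\xi$.
Checking on rank-one operators $X,Y$ gives
\begin{equation}\label{eq:dictionary}
    \braket{\psi_Y|\psi_X}=\Tr(Y^\dagger X),\qquad
    \Tr_{\cH_-}\ket{\psi_X}\bra{\psi_Y}=XY^\dagger,\qquad
    (\Theta(B)\otimes A)\psi_X=\psi_{AXB^\dagger}.
\end{equation}
In particular, a unit vector $\psi_X$ has reduced density matrix $\rho=XX^\dagger$ on $\cH_+$.
The \emph{canonical purification} $\psi_{\sqrt\rho}$ is a unit vector with the same reduced density matrix.

To an operator $T$ on $\cH_-\otimes\cH_+$ we attach a quadratic form and a sesquilinear form on $\cB(\cH_+)$:
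\begin{equation}
    E_T(X)=\bra{\psi_X}T\ket{\psi_X},\qquad
    (B,A)_T=\Tr\bigl(T(\Theta(B)\otimes A)\bigr).
\end{equation}

\begin{definition}\label{def:rp}
Let $H$ be self-adjoint on $\cH_-\otimes\cH_+$.
It is in \emph{standard form} if
\begin{equation}\label{eq:standard}
    H=\Theta(K)\otimes\Id+\Id\otimes K-\sum_{j=1}^m\Theta(O_j)\otimes O_j
\end{equation}
for some $K=K^\dagger$ and $O_1,\dots,O_m$ in $\cB(\cH_+)$.
It is \emph{reflection positive} if $(A,A)_{e^{-\tau H}}\geq0$ for all $A\in\cB(\cH_+)$ and $\tau\geq0$.
\end{definition}

Each property is preserved when a real constant is added to $H$.
The first implies the second \cite{FILS78}, but we will not need this, because the only consequence required for Theorem \ref{intro:main} can be read off from either one.
It is the easy direction of the characterization of RP by Jaffe and Janssens \cite{JJ16}.

\begin{lemma}\label{lem:negative}
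Let $H$ be in standard form or reflection positive.
Then the form $(\cdot,\cdot)_H$ is Hermitian, and $(A,A)_H\leq0$ whenever $\Tr A=0$.
\end{lemma}
\begin{proof}
In the two cases we have, respectively,
\begin{align*}
    (A,A)_H&=2\operatorname{Re}\bigl(\overline{\Tr A}\,\Tr(KA)\bigr)-\sum_j\lvert\Tr(O_jA)\rvert^2,\\
    0\leq(A,A)_{e^{-\tau H}}&=\lvert\Tr A\rvert^2-\tau\,(A,A)_H+O(\tau^2)\qquad(\tau\downarrow0).
\end{align*}
Either formula shows that $(A,A)_H$ is real for all $A$, and nonpositive for traceless $A$.
A sesquilinear form that is real on the diagonal is Hermitian.
\end{proof}

The next lemma is the inequality of \cite{KLS88}, written in terms of the form $(\cdot,\cdot)_H$; compare \cite[Section 3]{LS00}.

\begin{lemma}[Reflection inequality]\label{lem:reflection}
Let $H$ be in standard form or reflection positive.
Then every $X\in\cB(\cH_+)$ satisfies $E_H(X^\dagger)=E_H(X)$ and
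\begin{equation}
    E_H\bigl(\sqrt{XX^\dagger}\bigr)+E_H\bigl(\sqrt{X^\dagger X}\bigr)\leq2E_H(X).
\end{equation}
\end{lemma}
\begin{proof}
Take a singular value decomposition $X=\sum_as_a\ket{u_a}\bra{v_a}$, with $s_a>0$ and orthonormal families $\{u_a\}$ and $\{v_a\}$.
Equivalently, $\psi_X=\sum_as_a\,\hth v_a\otimes u_a$ is a Schmidt decomposition.
Put $U_{ab}=\ket{u_a}\bra{u_b}$ and $V_{ab}=\ket{v_a}\bra{v_b}$.
Then $\ket{\psi_X}\bra{\psi_X}=\sum_{a,b}s_as_b\,\Theta(V_{ab})\otimes U_{ab}$, so
\begin{equation}\label{eq:expansion}
    E_H(X)=\sum_{a,b}s_as_b\,(V_{ab},U_{ab})_H.
\end{equation}
The operators $X^\dagger$, $\sqrt{XX^\dagger}$ and $\sqrt{X^\dagger X}$ arise from $X$ on replacing the pair of families $(u,v)$ by $(v,u)$, $(u,u)$ and $(v,v)$, and \eqref{eq:expansion} applies to each of them.
As the form is Hermitian, $E_H(X^\dagger)=\overline{E_H(X)}=E_H(X)$.
Therefore
\begin{equation*}
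    E_H\bigl(\sqrt{XX^\dagger}\bigr)+E_H\bigl(\sqrt{X^\dagger X}\bigr)-2E_H(X)
    =\sum_{a,b}s_as_b\,(U_{ab}-V_{ab},\,U_{ab}-V_{ab})_H.
\end{equation*}
Since $\Tr U_{ab}=\delta_{ab}=\Tr V_{ab}$, every summand is nonpositive by Lemma \ref{lem:negative}.
\end{proof}

\section{Frustration-free interactions on the sphere}\label{sec:ff}
In this section, we recall the setting of \cite[Section 4]{LZ25} and deduce Theorem \ref{intro:main} from the reflection inequality.

\subsection{The sphere and disk Hamiltonians}
Let $\theta$ be the reflection of $\mathbb{S}^n$ in its equator.
Let $\Gamma=\Gamma_-\sqcup\Gamma_+$ be a finite set of sites off the equator, with $\Gamma_\pm\subset\mathbb{D}^n_\pm$ and $\theta(\Gamma_+)=\Gamma_-$.
Each site $i$ carries a finite-dimensional Hilbert space $\cH_i$, and anti-unitaries $\hth_i:\cH_i\to\cH_{\theta(i)}$ are given for $i\in\Gamma_+$.
We apply Section \ref{sec:rp} to $\cH_\pm=\bigotimes_{i\in\Gamma_\pm}\cH_i$ and $\hth=\bigotimes_{i\in\Gamma_+}\hth_i$.

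\begin{definition}\label{def:interaction}
An \emph{interaction} $\varPhi$ assigns to each $\Lambda\subseteq\Gamma$ a self-adjoint operator $\varPhi(\Lambda)$ supported in $\Lambda$.
It is \emph{frustration-free} if, for each $\Lambda$, the ground states of $\sum_{\Lambda'\subseteq\Lambda}\varPhi(\Lambda')$ are the common ground states of the summands.
It is \emph{reflection positive} if $\varPhi(\theta(\Lambda))=\Theta(\varPhi(\Lambda))$ for $\Lambda\subseteq\Gamma_+$, and $\varPhi(\Lambda)$ is in standard form whenever $\Lambda$ meets both $\Gamma_-$ and $\Gamma_+$.
\end{definition}

This includes every interaction that is reflection positive in the sense of \cite[Definition 4.1]{LZ25}, where further conditions are placed on the crossing terms.

Fix a reflection positive, frustration-free $\varPhi$.
Let $H_+\in\cB(\cH_+)$ be the sum of the terms with $\Lambda\subseteq\Gamma_+$, and let $H_0$ be the sum of the terms with $\Lambda$ meeting both hemispheres.
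Then $H_0$ is in standard form, and the sphere and disk Hamiltonians on $\cH_-\otimes\cH_+$ are
\begin{equation}\label{eq:hamiltonians}
    \HS=\Theta(H_+)\otimes\Id+H_0+\Id\otimes H_+,\qquad
    \HD=H_0+\Id\otimes H_+.
\end{equation}
Subtract from $H_0$ and $H_+$ their lowest eigenvalues; this changes no ground state space.
By frustration-freeness, a ground state of $\HS$ minimizes each of its three summands.
Hence we may assume from now on that
\begin{equation}\label{eq:normalization}
    H_0\geq0,\qquad H_+\geq0,\qquad\ker\HS\neq0.
\end{equation}
Then $0\leq\HD\leq\HS$.
So the two ground state spaces are the kernels, and $\ker\HS\subseteq\ker\HD$.

\subsection{Nondegeneracy and local indistinguishability}

\begin{proposition}\label{prop:doubling}
Every $X\in\cB(\cH_+)$ satisfies $E_{\HS}(X^\dagger)=E_{\HS}(X)$ and
\begin{equation}\label{eq:doubling}
    E_{\HS}\bigl(\sqrt{XX^\dagger}\bigr)\leq2E_{\HD}(X).
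\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:dictionary},
\begin{align*}
    E_{\HD}(X)&=E_{H_0}(X)+\Tr(H_+XX^\dagger),\\
    E_{\HS}(X)&=E_{H_0}(X)+\Tr(H_+XX^\dagger)+\Tr(H_+X^\dagger X).
\end{align*}
Apply Lemma \ref{lem:reflection} to $H_0$, and put $\rho=XX^\dagger$.
The equality in the lemma gives the first claim.
Since $H_0\geq0$, the inequality in the lemma gives $E_{H_0}(\sqrt\rho)\leq2E_{H_0}(X)$.
Adding $2\Tr(H_+\rho)$ to both sides yields \eqref{eq:doubling}.
\end{proof}

\begin{theorem}\label{thm:main}
For a reflection positive, frustration-free interaction on $\mathbb{S}^n$, these two conditions are equivalent:
\begin{enumerate}
    \item[(1)] The ground state space of $\HS$ is one-dimensional.
    \item[(2)] All normalized ground states $\varphi$ of $\HD$ have the same reduced density matrix $\Tr_{\cH_-}\ket{\varphi}\bra{\varphi}$.
\end{enumerate}
\end{theorem}
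\begin{proof}
$(1)\Rightarrow(2)$: Let the unit vector $\Omega$ span $\ker\HS$.
Let $\psi_X\in\ker\HD$ be a unit vector, with reduced density matrix $\rho=XX^\dagger$.
By \eqref{eq:doubling} and $\HS\geq0$, the unit vector $\psi_{\sqrt\rho}$ lies in $\ker\HS$, so it equals $\Omega$ up to a phase.
Its reduced density matrix is $\rho$.
Hence $\rho=\Tr_{\cH_-}\ket{\Omega}\bra{\Omega}$, whatever the choice of $X$.

$(2)\Rightarrow(1)$: Let $\rho$ be the common reduced density matrix, and let $\cG=\{X:\HS\psi_X=0\}$.
By Proposition \ref{prop:doubling} and $\HS\geq0$, the complex vector space $\cG$ is closed under adjoints.
Since $\ker\HS\subseteq\ker\HD$, we have $XX^\dagger=\Tr(XX^\dagger)\rho$ for all $X\in\cG$.
By polarization,
\begin{equation}\label{eq:polarized}
    XY^\dagger=\Tr(XY^\dagger)\,\rho,\qquad X,Y\in\cG.
\end{equation}
Suppose that $\ker\HS$ contains orthonormal vectors $\psi_X$ and $\psi_Y$.
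Applying \eqref{eq:polarized} to the pair $X^\dagger,Y^\dagger$ gives $X^\dagger Y=\Tr(X^\dagger Y)\rho=0$.
Then $\rho^2=(XX^\dagger)(YY^\dagger)=0$, which is impossible for a density matrix.
\end{proof}

This completes the proof of Theorem \ref{intro:main}.
The first implication also has a quantitative form.

\begin{corollary}\label{cor:robust}
Suppose that $\HS$ has a nondegenerate normalized ground state $\Omega$ and spectral gap $\gamma>0$.
If the expectation of $\HD$ in a unit vector $\varphi$ exceeds the ground state energy of $\HD$ by at most $\varepsilon$, then
\begin{equation}
    \tfrac12\bigl\lVert\Tr_{\cH_-}\ket{\varphi}\bra{\varphi}-\Tr_{\cH_-}\ket{\Omega}\bra{\Omega}\bigr\rVert_1\leq\sqrt{2\varepsilon/\gamma}.
\end{equation}
\end{corollary}
\begin{proof}
Let $\rho=\Tr_{\cH_-}\ket{\varphi}\bra{\varphi}$.
The trace distance between the pure states $\psi_{\sqrt\rho}$ and $\Omega$ is $\delta=(1-\lvert\braket{\Omega|\psi_{\sqrt\rho}}\rvert^2)^{1/2}$.
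The gap and \eqref{eq:doubling} give $\gamma\delta^2\leq E_{\HS}(\sqrt\rho)\leq2\varepsilon$.
The partial trace does not increase the trace distance.
\end{proof}

\begin{remark}
The proof uses neither the geometry of the sphere nor the range of the interaction.
It applies to any pair \eqref{eq:hamiltonians} satisfying \eqref{eq:normalization} in which $H_0$ is in standard form or reflection positive.
The implication $(2)\Rightarrow(1)$ needs only the symmetry $E_{H_0}(X^\dagger)=E_{H_0}(X)$ in place of RP, but $(1)\Rightarrow(2)$ needs more.
For example, let $\cH_\pm=\mathbb{C}^3$, let $\hth$ be complex conjugation, let $H_+=\ket{2}\bra{2}$, and let $H_0$ be the orthogonal projection with kernel spanned by $\ket{00},\ket{12},\ket{21}$.
The symmetry and \eqref{eq:normalization} hold, and $\ker\HS=\mathbb{C}\ket{00}$.
Yet $\ker\HD$ contains both $\ket{00}$ and $\ket{21}$, which differ on $\cH_+$.
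\end{remark}

\section{Degenerate ground states and local symmetries}\label{sec:structure}
In this section, we derive Theorem \ref{intro:structure} from Lemma \ref{lem:reflection}.
Let $H$ be any reflection positive Hamiltonian on $\cH_-\otimes\cH_+$, shifted so that its lowest eigenvalue is zero.
No frustration-freeness is assumed.
Let $\Pi$ be the orthogonal projection onto $\ker H$, and put
\begin{equation}
    \cG=\{X\in\cB(\cH_+):H\psi_X=0\},\qquad
    \Sym(H)=\{W\in\cB(\cH_+):[\Id\otimes W,H]=0\}.
\end{equation}
As $H$ is self-adjoint, $\Sym(H)$ is a unital $*$-algebra.
Following \cite{LZ25}, let $\phi_{\mathrm{PF}}=\Pi\psi_{\Id}$, and let $\widehat\Pi$ be the range projection of $\Tr_{\cH_-}\Pi$.

Part (2) of the next lemma is a form of a familiar fact in Perron--Frobenius theory, that the support of a positive eigenvector is invariant; see \cite{EH78} and \cite[Lemma 3.1]{LZ25}.

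\begin{lemma}\label{lem:support}
Let $X\in\cG$. Then:
\begin{enumerate}
    \item[(1)] $X^\dagger$ and $\sqrt{XX^\dagger}$ belong to $\cG$;
    \item[(2)] the range projection $q$ of $X$ belongs to $\Sym(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows from Lemma \ref{lem:reflection} and $H\geq0$.

(2) Since $X$ and $\sqrt{XX^\dagger}$ have the same range, we may assume by (1) that $X=\sum_as_a\ket{u_a}\bra{u_a}$, with $s_a>0$ and $\{u_a\}$ orthonormal.
Let $w\in\ker X$, and put $A_a=\ket{u_a}\bra{w}$ and $T=e^{-H}$.
The vector $T\psi_X=\psi_X$ is orthogonal to $\hth w\otimes w$, so
\begin{equation*}
    0=\bra{\hth w\otimes w}T\ket{\psi_X}=\sum_as_a\,(A_a,A_a)_T.
\end{equation*}
By RP, the form $(\cdot,\cdot)_T$ is positive semidefinite.
Hence every summand vanishes, and the Cauchy--Schwarz inequality gives $(B,A_a)_T=0$ for all $B$.
For $B=\ket{\xi}\bra{\eta}$, this reads $\bra{\hth\eta\otimes w}T\ket{\hth\xi\otimes u_a}=0$.
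As $\xi$, $\eta$, $a$ and $w\in\ker X$ are arbitrary, $T$ leaves $\cH_-\otimes q\cH_+$ invariant.
Being self-adjoint, $T$ commutes with $\Id\otimes q$, and so does $H=-\log T$.
\end{proof}

\begin{theorem}\label{thm:structure}
The projection $\widehat\Pi$ belongs to $\Sym(H)$, and $W\mapsto(\Id\otimes W)\phi_{\mathrm{PF}}$ is a linear bijection from $\Sym(H)\widehat\Pi$ onto the ground state space of $H$.
Moreover,
\begin{equation}\label{eq:two-sided}
    (\Id\otimes W)\phi_{\mathrm{PF}}=(\Theta(W^\dagger)\otimes\Id)\phi_{\mathrm{PF}},\qquad W\in\Sym(H).
\end{equation}
\end{theorem}
\begin{proof}
Let $F$ be the Hilbert--Schmidt orthogonal projection onto $\cG$, so that $\psi_{F(X)}=\Pi\psi_X$.
Put $\Xi=F(\Id)$; then $\phi_{\mathrm{PF}}=\psi_\Xi$.
The adjoint is an anti-unitary map preserving $\cG$, so $F(X^\dagger)=F(X)^\dagger$, and $\Xi$ is self-adjoint.
For $W\in\Sym(H)$, the operator $\Id\otimes W$ commutes with $\Pi$, so $F(W)=W\Xi$.
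Thus
\begin{equation*}
    W\Xi=F(W)=F(W^\dagger)^\dagger=\Xi W,
\end{equation*}
which is \eqref{eq:two-sided} in view of \eqref{eq:dictionary}.

Next we show that $F(\Sym(H))=\cG$.
The orthogonal complement of $F(\Sym(H))$ in $\cG$ is $\cG\cap\Sym(H)^\perp$.
This space is closed under adjoints, so it is spanned by its self-adjoint elements.
Let $X$ be one of them.
By Lemma \ref{lem:support}, its positive and negative parts $X_\pm=(\sqrt{X^2}\pm X)/2$ lie in $\cG$, and their range projections $q_\pm$ lie in $\Sym(H)$.
Hence $\Tr X_\pm=\pm\Tr(q_\pm X)=0$, and $X=0$.
We conclude that
\begin{equation}\label{eq:ground-space}
    \cG=\Sym(H)\,\Xi=\Xi\,\Sym(H).
\end{equation}

Finally, $\Tr_{\cH_-}\Pi=\sum_iX_iX_i^\dagger$ for an orthonormal basis $\{X_i\}$ of $\cG$.
Its range is therefore the span of the ranges of the elements of $\cG$, which by \eqref{eq:ground-space} is the range of $\Xi$.
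So $\widehat\Pi$ is the range projection of $\Xi$, and it belongs to $\Sym(H)$ by Lemma \ref{lem:support}.
The self-adjoint operator $\Xi$ is invertible on $\widehat\Pi\cH_+$, so \eqref{eq:ground-space} shows that $W\mapsto W\Xi$ is a bijection from $\Sym(H)\widehat\Pi$ onto $\cG$.
Since $\psi_{W\Xi}=(\Id\otimes W)\phi_{\mathrm{PF}}$, the theorem follows.
\end{proof}

\end{document}
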